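\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Near-complete entanglement swapping by collective frequency-multiplexed Hong-Ou-Mandel interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frequency multiplexing raises the rate of a quantum repeater. However, if Hong-Ou-Mandel interference takes place separately in each channel, a passive Bell-state measurement without auxiliary photons still loses half of the pairs at every node. We prove that this loss can be removed by letting the channels interfere with one another. When two links hold $N$ Bell pairs each, one fixed interferometer followed by photon counting allows the end nodes to recover more than $N-6$ perfect Bell pairs on average. Channel-wise measurements give $N/2$, and no measurement gives more than $N$. Through $m$ repeater nodes, at least $N-4.33m-1.45$ pairs survive. An explicit variant based on time-resolved detection needs no frequency shifting and keeps 83\% of the pairs for large $N$. Two channels already suffice to exceed 50\%. The results are theoretical, and they require efficient repeater nodes and joint quantum operations at the two end nodes.
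\end{abstract}

\maketitle

\section{INTRODUCTION}

Quantum communication between distant users relies on shared entanglement. A quantum repeater \cite{Briegel} creates it on short elementary links, stores it in quantum memories (QMs), and joins the links by Bell-state measurements (BSMs). Since a single attempt on a link rarely succeeds, many attempts are made in parallel. QMs based on the atomic frequency comb (AFC) \cite{Afzelius} allow these attempts to be placed in different frequency channels \cite{Sinclair}.

A linear-optical BSM is built on Hong-Ou-Mandel (HOM) interference \cite{HOM}. Ichihara \textit{et al.} \cite{Ichihara} observed this interference in three AFC channels, with weak-coherent-state visibilities of 40\%--42\% and no mixing between the channels. They also estimated the rate of a repeater that performs one BSM per channel. Multiplexed two-photon interference has been reported with spectral demultiplexers \cite{Oriol} and, recently, with dense biphoton combs \cite{Dense}. In these studies the channels are treated as independent.

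A repeater of this kind inherits the 50\% limit of the passive BSM \cite{Calsamiglia}, however many channels it has and however high their visibility is. The established ways around the limit add auxiliary photons \cite{Grice,Ewert} or squeezing \cite{Zaidi}, or spend several photons on each logical qubit \cite{Lee}. The recent demonstration of boosted swapping \cite{Bayerbach}, for example, uses two auxiliary photons per pair for an ideal success probability of 62.5\%.

In this study, we show that multiplexing itself supplies the missing resource. If the photons of all channels interfere together, the swapped fraction tends to 100\% without any added photons. This attains the largest entanglement generation rate that the heralded links allow. We report no experiment, and the improvement over Ref.~\cite{Ichihara} concerns the rate of the multiplexed BSM and not the measured visibility.

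Section II gives the scheme and the main theorems. Section III sets up the calculation. Section IV contains the proofs, the effect of imperfections, and the application to repeaters, and Sec.~V concludes.

\section{SCHEME OF COLLECTIVE SWAPPING AND INCREASE OF THE ENTANGLEMENT GENERATION RATE}

We consider Alice (node $0$), repeater nodes $1,\dots,m$, and Bob (node $m+1$). Link $v$ joins nodes $v$ and $v+1$. After heralding, it holds $N_v$ copies of $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, each in its own frequency channel. We put $N_*=\min_vN_v$ and assume $N_*\ge1$.

Repeater $v$ retrieves $n_v=N_{v-1}+N_v$ photons. Each is a qubit carried by two modes, called rails. The repeater applies passive linear optics, detects all the photons, and announces the result. No repeater uses auxiliary photons or the result of another repeater. Alice and Bob then use local operations and classical communication to obtain $K$ perfect Bell pairs. Logarithms are to base 2, and the devices are ideal until Sec.~IV\,D.

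Two reference values follow directly. First, the Schmidt rank across the weakest link gives
\begin{equation}
K\le N_*\label{upper}
\end{equation}
for any physical measurement at the repeaters.

Second, a fixed passive measurement on one pair of photons swaps at most $1/2$ ebit on average, even if partially entangled outcomes are kept. To see this, let $a_k,b_k\in\mathbb C^2$ be the amplitudes from the rails of the two photons to output $k$. A double count leaves a product state. A coincidence $k\ne l$ leaves the unnormalized state $(a_kb_l^T+a_lb_k^T)/2$, whose probability times concurrence is $|\det(a_k,a_l)\det(b_k,b_l)|/2$. By the Cauchy--Schwarz inequality and the Cauchy--Binet formula, these terms sum to at most $1/2$. The entanglement entropy does not exceed the concurrence. For one repeater, channel-wise swapping therefore gives $\langle K\rangle\le N_*/2$.

Our main result closes the gap between these two values.

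\begin{theorem}
There are fixed unitaries $U_v\in U(2n_v)$ such that, if repeater $v$ applies $U_v$ to its $2n_v$ rails and counts the photons in each output, then
\begin{equation}
\langle K\rangle\ge N_*-m\log20-\log e,\label{main}
\end{equation}
and, for every integer $\ell\ge0$,
\begin{equation}
\Pr(K<N_*-\ell)\le\sqrt{20^m\,2^{-\ell}}.\label{tail}
\end{equation}
Both bounds also hold on average over independent Haar-random $U_v$.
\end{theorem}

For one repeater, Eq.~(\ref{main}) gives $\langle K\rangle>N_*-6$. The number of lost pairs is thus bounded independently of the number of channels.

The unitaries in Theorem 1 mix different frequencies. They can be realized by shifting the rails to a common carrier in front of a spatial interferometer. The second scheme avoids this step. Every rail $\mu$ at a node has its own carrier frequency $\omega_0+\Omega g_\mu$, so the qubits are frequency-bin qubits. All rails share a normalized envelope $\phi(t)$ whose spectrum lies in a band narrower than $\Omega$. The integers $g_\mu$ form a Golomb ruler, that is, $g_\mu+g_\nu=g_{\mu'}+g_{\nu'}$ only if $\{\mu,\nu\}=\{\mu',\nu'\}$.

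\begin{theorem}
Suppose that each repeater combines its photons in one spatial mode and records their arrival times. Then, whichever channels were heralded,
\begin{equation}
\langle K\rangle\ge N_*\log\frac{16}{9}-\sum_{v=1}^m\log(n_v+1)-\log e.\label{golomb}
\end{equation}
\end{theorem}

The coefficient $\log(16/9)\approx0.830$ does not depend on $m$.

\section{THEORETICAL SETUP}

Let $\xi$ be the list of all detection results and $p_\xi$ its probability. Each result leaves Alice and Bob in a pure state. We denote the purity of Alice's part by $\gamma_\xi$. For any positive reference distribution $q$, we define
\begin{equation}
Z=\sum_\xi\frac{p_\xi^2\gamma_\xi}{q_\xi}.
\end{equation}
Sums are read as integrals when the results are continuous.

\begin{lemma}
The mean entanglement entropy is at least $-\log Z$. Moreover, Alice and Bob can achieve
\begin{equation}
\langle K\rangle\ge-\log Z-\log e,\qquad\Pr(K<k)\le\sqrt{2^kZ}
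\end{equation}
for all integers $k\ge0$.
\end{lemma}

\begin{proof}
The entropy is at least $-\log\gamma_\xi$. Jensen's inequality and the positivity of relative entropy give
\begin{equation}
\langle-\log\gamma_\xi\rangle=\Big\langle-\log\frac{p_\xi\gamma_\xi}{q_\xi}\Big\rangle+\Big\langle\log\frac{p_\xi}{q_\xi}\Big\rangle\ge-\log Z.\label{jensen}
\end{equation}

Now fix $\xi$, with Schmidt weights $\lambda_1\ge\lambda_2\ge\cdots$ and purity $\gamma$. Alice applies the concentration measurement of Refs.~\cite{Lo,Jonathan}, whose Kraus operators are
\[
\sum_{i\le J}\sqrt{(\lambda_J-\lambda_{J+1})/\lambda_i}\;|i\rangle\langle i|.
\]
With probability $J(\lambda_J-\lambda_{J+1})$, it leaves a maximally entangled state of rank $J$. This state can be converted with certainty into $K=\lfloor\log J\rfloor$ Bell pairs \cite{Nielsen}.

Put $\lambda(y)=\lambda_{\lceil y\rceil}$. Summation by parts gives $\langle\ln J\rangle=\int_0^\infty\lambda(y)(1+\ln y)\,dy$. For any $L>0$, the Cauchy--Schwarz inequality and $\int_0^L\ln^2(L/y)\,dy=2L$ give
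\[
\int_0^\infty\lambda(y)\ln(L/y)\,dy\le\sqrt{2\gamma L}.
\]
Taking $L=2/\gamma$, we obtain $\langle\ln J\rangle\ge\ln[2/(e\gamma)]$. Since $K\ge\log J-1$, the mean of $K$ is at least $-\log\gamma-\log e$, and Eq.~(\ref{jensen}) proves the first bound.

Finally, $\Pr(J<2^k)\le\sum_{i\le2^k}\lambda_i\le\sqrt{2^k\gamma}$. The second bound follows from $\sum_\xi p_\xi\sqrt{\gamma_\xi}\le\sqrt Z$.
\end{proof}

We evaluate $Z$ on two copies of the initial state $|\Psi\rangle$. Let $F$ exchange the two copies of a qubit, and let $F_A$ do so for all of Alice's qubits. We take $q$ to be a product of distributions $q_v$, one for each repeater. Then
\begin{equation}
Z=\langle\Psi|^{\otimes2}\,F_A\otimes T_1\otimes\cdots\otimes T_m\otimes\openone_B\,|\Psi\rangle^{\otimes2},\label{twocopy}
\end{equation}
where $T_v=\sum_\xi E_\xi\otimes E_\xi/q_v(\xi)$, and the $E_\xi$ are the positive operators that describe the measurement of repeater $v$ on its $n_v$ qubits.

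We introduce
\begin{equation}
G(x)=\frac{1+x}{2}\openone+\frac{1-x}{2}F,\qquad-1\le x\le1.
\end{equation}
A Bell pair with $G(x)$ at one end and $G(y)$ at the other contributes $\Tr[G(x)G(y)]/4=(3+xy)/4$ to Eq.~(\ref{twocopy}). Hence, if $T_v=\int G(x)^{\otimes n_v}d\mu_v(x)$ for positive measures $\mu_v$, then
\begin{align}
Z&=\int\prod_{v=0}^m\Big(\frac{3+x_vx_{v+1}}{4}\Big)^{N_v}\prod_{v=1}^md\mu_v(x_v)\nonumber\\
&\le\int Q^{N_*}\prod_{v=1}^md\mu_v(x_v),\label{chain}
\end{align}
where $x_0=-1$, $x_{m+1}=1$, and
\[
Q=\prod_{v=0}^m\frac{3+x_vx_{v+1}}{4}.
\]
The inequality holds because each factor lies in $[1/2,1]$.

\section{RESULTS AND DISCUSSION}

\subsection{Two channels}

We begin with a small example that can be checked directly. Take $m=1$ and $N_0=N_1=2$, and label the photons $0,1$ (left link) and $2,3$ (right link). Their first rails enter a four-port Fourier interferometer with matrix $i^{kl}/2$. Their second rails enter another one.

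\begin{proposition}
This measurement yields $\langle K\rangle=33/32$, whereas two separate BSMs yield at most $1$.
\end{proposition}

\begin{proof}
With probability $1/2$, the photons divide three to one between the interferometers. A cyclic shift of the inputs changes each detection amplitude only by a phase. The four positions of the lone photon therefore have equal weight, and the state contains exactly one Bell pair.

With probability $6/16$, the photons divide two to two. Inputs $l\ne l'$ reach outputs $k\ne k'$ with probability $|1+i^{(k-k')(l-l')}|^2/16$, and they bunch with total probability $1/2$. Adjacent inputs ($l-l'$ odd) can give only adjacent distinct outputs, and opposite inputs only opposite ones. Thus, unless both interferometers show bunching, the result identifies one of these two classes and leaves equal weights within it. The four adjacent pairs correspond to four different strings for Alice and four different strings for Bob, which gives two Bell pairs. The two opposite pairs give one.

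If both interferometers show bunching, which has probability $3/32$ in total, the six strings have equal weights and local phases. The Schmidt weights are $(2/3,1/6,1/6)$. Alice applies the Kraus operators $\frac12|1\rangle\langle1|+|2\rangle\langle2|$, $\frac12|1\rangle\langle1|+|3\rangle\langle3|$, and $|1\rangle\langle1|/\sqrt2$, and obtains a Bell pair with probability $2/3$. Altogether,
\[
\langle K\rangle=\frac12+\frac34\Big(\frac{4}{16}\cdot2+\frac{2}{16}\Big)+\frac{3}{32}\cdot\frac23=\frac{33}{32}.\qedhere
\]
\end{proof}

\subsection{Many channels: proof of Theorem 1}

The main step is an exact formula for the Haar average of $T_v$. We write $(z)_k$ for the rising factorial and $P_j$ for the Legendre polynomials.

\begin{lemma}
Let $n$ dual-rail photons enter a Haar-random interferometer with $M\ge\max(2n,4)$ modes. Let $q$ be uniform on the $D=(M)_n/n!$ counting patterns. Then the average of $T$ is
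\begin{equation}
\overline T=\frac{\int_{-1}^1G(x)^{\otimes n}\,W(x)\,dx}{\int_{-1}^1|x|^n\,W(x)\,dx},\label{haar}
\end{equation}
where $W(x)={}_2F_1(a,b;c;x^2)>0$ and
\[
a=\frac{n+2}{2},\qquad b=\frac{n+3}{2},\qquad c=n+1+\frac M2.
\]
\end{lemma}

\begin{proof}
Two copies of the $n$-photon space decompose under $U(M)$ into inequivalent irreducible components $j=0,\dots,n$. Component $j$ has row lengths $(2s,2r)=(n+j,n-j)$, projector $\Pi_j$, and dimension
\begin{equation}
d_j=(2j+1)\frac{(M)_{2s}(M-1)_{2r}}{(2s+1)!\,(2r)!}.
\end{equation}
By $U(M)\times U(2)$ duality \cite{Rowe}, it has spin $j$ and zero spin projection under the $SU(2)$ that mixes the two copies.

Let $R$ be the beam splitter of transmittance $(1+u)/2$ between the two copies of every mode. Its compression to the space with $n$ photons in each copy is therefore $\sum_jP_j(u)\Pi_j$. We use this fact twice.

First, we compress $R$ further to the qubits. The two copies of each photon undergo HOM interference. They remain in different copies by double transmission, with amplitude $(1+u)/2$, or by double reflection, with amplitude $-(1-u)/2$ and an exchange. The compression is thus $[\frac{1+u}{2}\openone-\frac{1-u}{2}F]^{\otimes n}$. Both expressions are polynomials in $u$, so we may set $u=1/x$. On the qubits this gives
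\begin{equation}
\sum_jx^nP_j(1/x)\,\Pi_j=G(x)^{\otimes n}.\label{homid}
\end{equation}

Second, let $Y=\sum_\xi|\xi,\xi\rangle\langle\xi,\xi|$, where $\xi$ runs over the counting patterns. By Schur's lemma, $\overline T$ is the compression to the qubits of $\sum_jw_j\Pi_j$, with $w_j=D\Tr(Y\Pi_j)/d_j$. For one mode, $\langle k,k|R|k,k\rangle=P_k(u)$. Hence $\Tr(YR)$ is the coefficient of $z^n$ in $(1-2uz+z^2)^{-M/2}$, which is the Gegenbauer polynomial $C_n^{(M/2)}(u)$. Its Legendre expansion [Eq.~(18.18.16) of Ref.~\cite{DLMF}] shows that $\Tr(Y\Pi_j)=0$ for odd $n-j$, and otherwise
\begin{equation}
\Tr(Y\Pi_j)=(2j+1)\frac{(\frac{M-1}{2})_r(\frac M2)_s}{r!\,(\frac32)_s}.
\end{equation}
For even $n-j$, the duplication formula then gives
\begin{equation}
w_j=D\,\frac{s!\,(\frac12)_r}{(\frac{M+1}{2})_s(\frac M2)_r}=\frac{f_j}{f_0},\label{wj}
\end{equation}
where, for either parity, we define
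\[
f_j=\frac{\Gamma(s+1)\Gamma(r+\frac12)}{\Gamma(s+\frac{M+1}{2})\Gamma(r+\frac M2)}.
\]
In particular, $f_0=2^{M-1}n!/\Gamma(n+M)$.

It remains to write $f_j$ as an integral. For $\kappa\ge j$,
\begin{equation}
I_j(\kappa)\equiv\int_0^1x^\kappa P_j(1/x)\,dx=\frac{2^\kappa\,\Gamma(\frac{\kappa+j+2}{2})\Gamma(\frac{\kappa-j+1}{2})}{\sqrt\pi\,\Gamma(\kappa+2)}.
\end{equation}
Indeed, both sides agree for $j=0,1$, and both satisfy
\[
(j+1)I_{j+1}(\kappa)=(2j+1)I_j(\kappa-1)-jI_{j-1}(\kappa).
\]
It follows that
\[
\frac{I_j(n+2l)}{I_j(n)}=\frac{(s+1)_l(r+\frac12)_l}{(a)_l(b)_l}.
\]
We integrate the positive series of $W$ term by term and use Gauss's value of ${}_2F_1$ at $1$:
\begin{align}
\int_0^1x^nP_j(1/x)W\,dx&=I_j(n)\,{}_2F_1(s+1,r+\tfrac12;c;1)\nonumber\\
&=\frac{2^n\,\Gamma(c)\Gamma(\frac{M-1}{2})}{\sqrt\pi\,\Gamma(n+2)}\,f_j.
\end{align}
The prefactor is independent of $j$, and $x^nP_j(1/x)$ has the parity of $n-j$. Therefore, for every $j$,
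\[
w_j=\frac{\int_{-1}^1x^nP_j(1/x)W\,dx}{\int_{-1}^1|x|^nW\,dx}.
\]
Equation (\ref{homid}) now gives Eq.~(\ref{haar}).
\end{proof}

Next, we estimate the contribution of one repeater,
\begin{equation}
B(k)=\frac{\int_0^1[(9-x^2)/8]^k\,W\,dx}{\int_0^1x^n\,W\,dx}.
\end{equation}

\begin{lemma}
For $k\ge0$ and $0\le\theta\le ab/c$,
\begin{equation}
B(k)\le(n+2\theta+1)\int_0^1e^{-(\theta-k/8)(1-x^2)}dx.\label{Bbound}
\end{equation}
\end{lemma}

\begin{proof}
Write $W=\sum_lh_lx^{2l}$, with $h_l>0$. Since $b\le c$,
\[
(l+1)h_{l+1}=h_l\frac{(a+l)(b+l)}{c+l}\ge\theta h_l.
\]
Hence $We^{-\theta x^2}$ increases on $[0,1]$, while $[(9-x^2)/8]^k/x^n$ decreases. We apply Chebyshev's integral inequality to these two functions with the weight $x^ne^{\theta x^2}$. It shows that $B(k)$ does not decrease when $W$ is replaced by $e^{-\theta(1-x^2)}$.

In the numerator we then use $(9-x^2)/8\le e^{(1-x^2)/8}$. In the denominator we use $e^{-\theta(1-x^2)}\ge x^{2\theta}$.
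\end{proof}

\begin{proof}[Proof of Theorem 1]
For $x,y\in[-1,1]$,
\[
\frac{(3+x)(3-y)}{8}-\frac{3+xy}{4}=\frac38(1+x)(1-y)\ge0.
\]
Multiplying this inequality along the chain, with $x_0=-1$ and $x_{m+1}=1$, gives
\begin{equation}
Q\le\frac12\prod_{v=1}^m\frac{9-x_v^2}{8}.
\end{equation}
The $U_v$ are independent, so Lemma 2 and Eq.~(\ref{chain}) yield
\begin{equation}
\overline Z\le2^{-N_*}\prod_{v=1}^mB_v(N_*).\label{Zbar}
\end{equation}

At each repeater, $M=2n$ and $N_*\le n/2$. We choose $\theta=(n+4)/8$, which is allowed because
\[
8c\theta=2n^2+9n+4\le2n^2+10n+12=8ab.
\]
Then $\theta-N_*/8\ge(n+8)/16$. Since $1-x^2\ge1-x$, the integral in Eq.~(\ref{Bbound}) is at most $16/(n+8)$. Hence
\begin{equation}
B_v(N_*)\le\frac{20n+32}{n+8}<20.
\end{equation}

We conclude that $\overline Z\le20^m2^{-N_*}$. Some choice of unitaries has $Z\le\overline Z$, and Lemma 1 proves Eqs.~(\ref{main}) and (\ref{tail}) for that choice. The averaged statements follow from Lemma 1 and Jensen's inequality.
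\end{proof}

Suitable interferometers are typical. By Markov's inequality, a random choice has $Z\le\overline Z/\delta$ with probability at least $1-\delta$, which costs only $\log(1/\delta)$ further pairs in Eq.~(\ref{main}).

\subsection{Time-resolved detection: proof of Theorem 2}

\begin{proof}
Consider one repeater with $n$ photons. For a basis string $z\in\{0,1\}^n$, let $\mu(i,z)$ be the rail occupied by photon $i$. Up to a phase independent of $z$, the amplitude for the arrival times $(t_1,\dots,t_n)\in\mathbb R^n$ is
\begin{equation}
\frac{1}{\sqrt{n!}}\prod_k\phi(t_k)\sum_{\sigma\in S_n}\prod_ku_{\mu(\sigma(k),z)}(t_k),
\end{equation}
where $u_\mu(t)=e^{-i\Omega g_\mu t}$. We take $q=\prod_k|\phi(t_k)|^2$. The Fourier transform of $|\phi|^2$ vanishes at nonzero multiples of $\Omega$. The Golomb property thus gives
\begin{equation}
\langle u_\mu u_\nu u_{\mu'}^*u_{\nu'}^*\rangle_q=
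\begin{cases}1,&\{\mu,\nu\}=\{\mu',\nu'\},\\0,&\text{otherwise.}\end{cases}\label{design}
\end{equation}

Consequently, $(n!)^2\langle z_1'z_2'|T|z_1z_2\rangle$ counts the permutations $(\sigma_1,\sigma_2,\sigma_1',\sigma_2')$ for which, at every detection $k$, the two unprimed rails equal the two primed rails in direct or crossed order. We obtain an upper bound by counting the two orders separately, even when they coincide.

Let $\mathcal R$ be the set of detections with crossed order. Then $\sigma_1'$ equals $\sigma_2$ on $\mathcal R$ and $\sigma_1$ elsewhere, and conversely for $\sigma_2'$. These maps are permutations exactly when $\sigma_1(\mathcal R)=\sigma_2(\mathcal R)$. Call this set $\mathcal T$. The primed strings are then obtained from the unprimed ones by the exchange $F_{\mathcal T}$ of the qubits in $\mathcal T$. For a given $\mathcal T$ of size $\tau$, there are $\binom n\tau[\tau!(n-\tau)!]^2$ choices of $(\mathcal R,\sigma_1,\sigma_2)$. Therefore, entry by entry,
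\begin{equation}
0\le T\le\sum_{\mathcal T}\binom{n}{|\mathcal T|}^{-1}F_{\mathcal T}=\frac{n+1}{2}\int_{-1}^1G(x)^{\otimes n}dx,
\end{equation}
where the equality is the beta integral.

The entries of $|\Psi\rangle$ and $F_A$ are also nonnegative, so this bound may be inserted in Eq.~(\ref{twocopy}). Equation (\ref{chain}) gives
\[
Z\le(\max Q)^{N_*}\prod_{v=1}^m(n_v+1).
\]

To bound $Q$, choose $v$ with $x_v\le0\le x_{v+1}$, and put $\alpha=-x_v$ and $\beta=x_{v+1}$. The links to the left contribute at most $(3+\alpha)/4$. This follows by keeping only the nearest link, and it also holds for $v=0$, where $\alpha=1$. Likewise, the links to the right contribute at most $(3+\beta)/4$. Since $\alpha+\beta\le1+\alpha\beta$,
\[
Q\le\frac{(3+\alpha)(3+\beta)(3-\alpha\beta)}{64}\le\frac{9-\alpha^2\beta^2}{16}\le\frac9{16}.
\]
Lemma 1 completes the proof.
\end{proof}

A Golomb ruler with $M$ marks can be chosen with length $O(M^2)$ \cite{Erdos}, and the detector must resolve times on the scale of the inverse total bandwidth.

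An equally spaced comb, $g_\mu=\mu$ for $0\le\mu<M$, can be used instead. We split the light equally among $P\ge M$ arms, with $P$ an odd prime. Arm $l$ applies the fixed phase $2\pi l\mu^2/P$ of Ref.~\cite{Wootters} before time-resolved detection, and $q$ is uniform over the arms. The time average enforces $\mu+\nu=\mu'+\nu'$. The average over arms enforces $\mu^2+\nu^2\equiv\mu'^2+\nu'^2\pmod P$. The two pairs then have the same sum and product modulo $P$, so they coincide. Equation (\ref{design}), and hence Theorem 2, remain valid.

\subsection{Loss and imperfect Hong-Ou-Mandel interference}

We now take $m=1$ and $N_0=N_1=N$. Each photon at the repeater survives retrieval, transmission, and detection independently with probability $\eta$. Independently with probability $\epsilon$, a surviving photon is in an internal state orthogonal to those of all other photons. The two-photon HOM overlap is then $(1-\epsilon)^2$. Let $h$ be the binary entropy.

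\begin{proposition}
For some fixed $U\in U(4N)$, Alice and Bob can distill, over many rounds, at least $yN-O(\sqrt N)$ Bell pairs per round, where
\begin{equation}
y=2\eta(1-\epsilon)-1-2h(\eta)-4\eta h(\epsilon).\label{yield}
\end{equation}
\end{proposition}

\begin{proof}
Call a photon good if it survives and is indistinguishable, which has probability $g=\eta(1-\epsilon)$. We may assume $g>1/2$, since otherwise $y\le0$. The hashing theorem \cite{Devetak} states that the rate $I=S(B|\xi)-S(AB|\xi)$ is achievable, where $S$ is the von Neumann entropy.

Let $X$ specify which photons were lost or distinguishable, together with the counting pattern of the distinguishable ones. The first item has entropy $2N[h(\eta)+\eta h(\epsilon)]$. If $n''$ of $n'$ detected photons are distinguishable, the second has at most $\binom{n'}{n''}\le2^{n'h(n''/n')}$ values. By concavity of $h$, it adds at most $2N\eta h(\epsilon)$. Thus
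\[
I\ge S(B|\xi X)-S(AB|\xi X)-2N[h(\eta)+2\eta h(\epsilon)].
\]

Given $\xi$ and $X$, the partners of the good photons are in a pure state, in tensor product with the remaining qubits. The remaining qubits contribute at least minus the number of them held by Alice, which is $-(1-g)N$ on average. The pure state contributes its entanglement entropy.

Suppose that there are $n\ge N$ good photons, and that the side with fewer has $k$. In Lemma 3, with $M=4N$, we may take $\theta=n/16$, because $c\le3n+1$ implies $ab/c\ge n/12$. Since $k/8\le\theta$, we get $B(k)\le3N+1$. By Eq.~(\ref{Zbar}) and Lemma 1, the Haar-averaged entropy is at least $k-\log(3N+1)$.

Finally, $\langle k\rangle=gN-O(\sqrt N)$, and the event $n<N$ is exponentially unlikely. Adding the contributions bounds the Haar average of $I$, and some $U$ attains that average.
\end{proof}

Channel-wise swapping gives at most $\eta^2/2$ per pair. For $\eta=0.97$ and $\epsilon=0$, Eq.~(\ref{yield}) gives $0.55$, compared with $0.47$. For $\eta=0.99$ and $\epsilon=0.005$, it gives $0.63$, compared with $0.49$. The advantage therefore survives errors that do not shrink with $N$. However, the efficiency needed in this bound is far above the echo efficiencies of 7\%--14\% in Ref.~\cite{Ichihara}.

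\subsection{Application to quantum repeater}

In the model of Ref.~\cite{Ichihara}, each link has $N$ channels, which are heralded independently with a probability $p_h$, written there as $p^2$. For one repeater and $Np^2\ll1$, the rate estimated there scales as $Np^4$ without mode matching and as $N^2p^4$ with it. Once $Np_h$ is large, several pairs are available in each round, and the relevant quantity is the mean number delivered.

Each $N_v$ is binomial, and $Np_h-N_*\le[\sum_v(N_v-Np_h)^2]^{1/2}$. Hence $\langle N_*\rangle\ge Np_h-\sqrt{(m+1)Np_h}$. We draw one Haar unitary for each repeater and each value of $n_v$. Averaging Theorem 1 over the heralds shows that some fixed family achieves
\begin{equation}
\langle K\rangle\ge Np_h-\sqrt{(m+1)Np_h}-4.33m-1.45.
\end{equation}
By Eq.~(\ref{upper}), no swapping procedure on the same heralded pairs exceeds $Np_h$. The rate is thus asymptotically optimal. Table~\ref{tab} compares the schemes.

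\begin{table}[h]
\caption{\label{tab}Bell pairs per round, to leading order in $Np_h\gg1$, for a fixed number $m$ of ideal repeaters that measure simultaneously and use no auxiliary photons.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Measurement&Mode matching&Pairs\\
\colrule
Channel-wise BSM \cite{Ichihara}&no&$Np_h^{m+1}/2^m$\\
Channel-wise BSM \cite{Sinclair,Ichihara}&yes&$Np_h/2^m$\\
Theorem 2&no&$\ge0.83Np_h$\\
Theorem 1&yes&$Np_h$\\
Upper bound&---&$Np_h$
\end{tabular}
\end{ruledtabular}
\end{table}

Three conditions should be kept in mind.
\begin{enumerate}
\item Both schemes must block the unheralded channels. Theorem 1 also routes the heralded ones to the interferometer, which is the counterpart of mode matching.
\item The gain applies to the BSM inside the repeater. The lossy heralding BSM at the middle of each link is unchanged.
\item Alice and Bob must act jointly on their own qubits, in a way that depends on the announced results. The amplitudes involve permanents, and we do not give an efficient algorithm for this step at large $N$.
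\end{enumerate}

We close with a comparison with previous studies. The BSM of Grice \cite{Grice} reaches a success probability $1-2^{-k}$ with $2^k-2$ entangled auxiliary photons for each pair. Theorem 1 reaches a fraction $1-6/N_*$ with none. It is consistent with Ref.~\cite{Calsamiglia}, because it does not identify the Bell state of any individual pair.

The closest circuit is the four-photon GHZ measurement of van den Hoven \textit{et al.} \cite{Hoven}, which has the layout of Sec.~IV\,A with real Hadamard matrices. Across two links of two pairs each, its $W$, GHZ, and Dicke outcomes give $1/2+9/32+1/16=27/32$ Bell pairs, which is below the channel-wise value. The Fourier phases are what lift the yield above $1$. Volume-law entanglement of emitters monitored through a random interferometer was found by Van Regemortel \textit{et al.} \cite{Regemortel}, for single-rail emission. Erasing frequency information by time-resolved detection is also known \cite{Zhao,Tamma}.

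That unrestricted random measurements preserve the entanglement of the weakest cut is known from entanglement of assistance \cite{Smolin,Horodecki}, and Eq.~(\ref{chain}) follows the two-copy method of random tensor networks \cite{Hayden}. Those measurements are not restricted to linear optics. The decomposition used in Lemma 2 has been applied to second moments of boson sampling \cite{Kolarovszki,Mhiri}, and the counting in Sec.~IV\,C is related to the fourth moment of Gaussian permanents \cite{Aaronson}. To our knowledge, it had not been shown that passive optics without auxiliary photons can swap more than half of a set of unencoded Bell pairs, or that it can approach all of them.

\section{CONCLUSION}

We have shown that the 50\% limit of passive entanglement swapping comes from measuring the frequency channels separately. With collective HOM interference, each repeater loses only a bounded number of pairs, and the entanglement generation rate approaches the maximum allowed by the heralded links. Time-resolved detection alone retains at least 83\% of that maximum without frequency shifting, and the effect appears already with two channels. Efficient operations for the end nodes and better tolerance to loss remain open problems.

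\end{document}
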